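# The Lefschetz–Lunts formula for DQ-modules without compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petit's Lefschetz–Lunts formula computes the trace of a kernel acting on the Hochschild homology of a deformation quantization of a compact complex manifold. We extend it to non-compact manifolds, under a condition on the support of the kernel that is vacuous in the compact case. We also prove a local formula at every isolated invariant set of an arbitrary kernel. Hochschild homology can now have infinite rank, and the eigenvalues can be transcendental and depend on ħ. For coherent kernels we show that all but finitely many of them cancel between even and odd degrees, and that the survivors are algebraic integers.

## 1. Introduction

### Notation

Put $R=\mathbb C[[\hbar]]$. Traces and ranks of finitely generated $R$-modules are taken after inverting $\hbar$.

Let $X$ be a second countable complex manifold of dimension $d$ with a DQ-algebroid $\mathcal A_X$. As in Kashiwara–Schapira [KS], $X^a$ carries the opposite algebroid and $\mathcal C_X$ is the diagonal bimodule. We write $\mathcal A_X^e=\mathcal A_{X\times X^a}$, and we regard sheaves supported on the diagonal $\Delta$ as sheaves on $X$. Set
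$$\mathcal H_X=\mathcal C_{X^a}\otimes^L_{\mathcal A_X^e}\mathcal C_X,\qquad HH^i_Z(X)=H^i_Z(X;\mathcal H_X)\quad(Z\subset X\text{ closed}).$$
The composition of Hochschild classes is written $\circ$. It is written $\cup$ in [Pe].

Let $\Lambda\subset X\times X$ be closed and let $\lambda\in HH^0_\Lambda(X\times X^a)$. Put $\Phi_\lambda(h)=\lambda\circ h$ whenever the supports allow it. If $\Lambda\cap\Delta$ is compact, put
$$L(\lambda)=\mathrm{hh}(\mathcal C_{X^a})\underset{X\times X^a}{\circ}\lambda\in R .$$
For $K\in D^b_{\rm coh}(\mathcal A_{X\times X^a})$ supported in such a $\Lambda$, the number $L(\mathrm{hh}\,K)$ is the integer
$$\chi(K)=\chi\big(R\Gamma(X;\mathcal C_{X^a}\otimes^L_{\mathcal A^e_X}K)\big).$$

### Previous results

For **compact** $X$, Petit [Pe] proved
$$\sum_i(-1)^i\operatorname{tr}\big(\Phi_\lambda\mid HH^i(X)\big)=L(\lambda).\tag{1}$$
This extends the theorem of Lunts [Lu] for smooth projective varieties. Other proofs and generalizations of Lunts's theorem are due to Cisinski–Tabuada [CT], Polishchuk [Po], Ben-Zvi–Nadler [BN] and Campbell–Ponto [CP]. Their Lefschetz formulas rest on dualizability, as for smooth and proper categories. For non-compact $X$ this fails: already for the undeformed disc, $HH^0(X)=\mathcal O(X)[[\hbar]]$.

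Non-compact and local trace formulas are known in other settings, notably for holomorphic contractions (Ruelle [Ru]) and for constructible sheaves (Goresky–MacPherson [GM]). To my knowledge, the theorems below are new for general coherent kernels even when the deformation is trivial.

### Results

We replace compactness of $X$ by the following condition:
$$\Lambda\subset A\times B,\quad\text{where }A,B\subset X\text{ are closed and }A\cap B\text{ is compact.}\tag{$*$}$$
Then all powers $\lambda^n$ are defined and supported in $A\times B$, and $\Phi=\Phi_\lambda$ acts on
$$H^i:=HH^i_A(X).$$
Petit's setting is $A=B=X$. If $A=X$ and $B$ is compact, $H^*$ is the full Hochschild homology of $X$, which may be non-compact.

For $\mu\in\mathbb C^\times$, let $\Sigma_\mu\subset R[z]$ be the set of monic polynomials congruent modulo $\hbar$ to a power of $z-\mu$. Define the generalized eigenspace
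$$H^i_\mu=\{h\in H^i: f(\Phi)h=0\text{ for some }f\in\Sigma_\mu\}.$$
This definition uses no topology on $H^i$. Part (a) below allows us to put
$$m(\mu)=\sum_i(-1)^i\operatorname{rank}H^i_\mu,\qquad s_\mu(n)=\sum_i(-1)^i\operatorname{tr}(\Phi^n\mid H^i_\mu).$$

**Theorem A.** Let $X$ be any complex manifold with a DQ-algebroid, and let $\lambda$ satisfy $(*)$.

**(a)** Each $H^i_\mu$ is a finitely generated direct summand of $H^i$. For every $\varepsilon>0$, only finitely many $H^i_\mu$ with $|\mu|\ge\varepsilon$ are nonzero.

**(b)** The map $\Phi$ is realized by a chain map $T$ with smooth integral kernel on a bounded complex $E$, constructed in §4. This means that there are maps $u:H^*\to H^*(E)$ and $v:H^*(E)\to H^*$ with $vu=\Phi$ and $uv=H^*(T)$. For all choices in the construction, the operator supertrace satisfies
$$\operatorname{Str}(T^n)=L(\lambda^n)\qquad(n\ge1).$$
If $A=B=X$ is compact, $\operatorname{Str}T$ is the left side of (1).

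**(c)** For every $\varepsilon>0$, coefficientwise in $\hbar$,
$$L(\lambda^n)=\sum_{|\mu|\ge\varepsilon}s_\mu(n)+O(\varepsilon^n)\qquad(n\to\infty).$$
Moreover $\sum_\mu|m(\mu)\mu|<\infty$, and $L(\lambda^n)\equiv\sum_{\mu\neq0} m(\mu)\mu^n \pmod\hbar$ for all $n\ge1$.

For a general class, the spaces $H^i_\mu$ with $\mu\ne0$ cannot determine $L(\lambda)$: take $X$ to be a point and $\lambda=\hbar$. For coherent kernels they do determine it.

**Theorem B.** Let $K\in D^b_{\rm coh}(\mathcal A_{X\times X^a})$ have support satisfying $(*)$, and let $\lambda=\mathrm{hh}(K)$.

**(a)** For every $\mu\ne0$ and $n\ge1$, we have $s_\mu(n)=m(\mu)\mu^n$. In particular $s_\mu(n)$ is independent of $\hbar$.

**(b)** Only finitely many $\mu$ have $m(\mu)\neq0$. They are algebraic integers, and $m$ is Galois invariant.

**(c)** For every $n\ge1$,
$$\boxed{\ \chi(K^{\circ n})=\sum_{\mu\ne0}\ \sum_i(-1)^i\operatorname{tr}\big(\Phi^n\mid H^i_\mu\big).\ }$$
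Hence $\exp\sum_{n\ge1}\chi(K^{\circ n})t^n/n$ is a quotient of two polynomials in $1+t\mathbb Z[t]$.

For the local theorem, $\Lambda$ is an arbitrary closed set. A *chain* is a sequence with $(x_n,x_{n+1})\in\Lambda$. For compact $N\subset X$, let $N^+$ be the set of points $x_0$ that begin a chain $(x_n)_{n\ge0}$ in $N$. Let $N^-$ be the set of points $x_0$ that end a chain $(x_n)_{n\le0}$ in $N$.

A set $S$ is an *isolated invariant set* if $S=N^+\cap N^-\subset\operatorname{int}N$ for some compact $N$. Put
$$H^i(S)=\varinjlim_{V\supset S\text{ open}}HH^i_{N^+\cap V}(V).$$

**Theorem C.** Let $X$ and $\lambda\in HH^0_\Lambda(X\times X^a)$ be arbitrary, and let $S$ be an isolated invariant set of $\Lambda$. Then $H^*(S)$ is independent of $N$, and $\Phi_\lambda$ acts on it.

The set $S$ has arbitrarily small open neighbourhoods $U$ on which $\lambda$ satisfies $(*)$, with equivariant isomorphisms $H^i(S)_\mu\cong HH^i_A(U)_\mu$ for all $\mu\ne0$. Thus Theorems A and B, applied on $U$, describe the nonzero spectrum of $H^*(S)$. In particular, for every coherent kernel $K$ supported in $\Lambda$,
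$$\chi\big(R\Gamma(S;\mathcal C_{X^a}\otimes^L_{\mathcal A_X^e}K)\big)=\sum_{\mu\ne0}\ \sum_i(-1)^i\operatorname{tr}\big(\Phi_{\mathrm{hh}K}\mid H^i(S)_\mu\big),$$
and the outer sum has finitely many nonzero terms.

No properness, transversality or hyperbolicity is assumed. Theorem C adds to (1) even for compact $X$, since it identifies the contribution of $S$ as a trace.

**Examples.** These are not used in the proofs.

1. Take the undeformed unit disc and the graph kernel of $x\mapsto qe^\hbar x$, with $0<|q|<1$. The classes $x^n$ and $x^{n-1}dx$ have eigenvalue $q^ne^{n\hbar}$. So finiteness, algebraicity and independence of $\hbar$ can all fail in each separate degree. Only the constants survive the cancellation, and $\chi(K)=1$.
2. The translation $x\mapsto x+1$ of $\mathbb C$ has no fixed points, but its eigenspaces in $\mathcal O(\mathbb C)$ are infinite dimensional. So $(*)$ cannot be weakened to compactness of $\Lambda\cap\Delta$.
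3. Theorem B applies to homotheties $x\mapsto qx$, $0<|q|<1$, of a ball with a homogeneous star product quantizing a quadratic Poisson structure. Theorem C applies to quantized area-preserving Hénon maps of $\mathbb C^2$, with $S$ the set of bounded orbits.

**Method.** The composition of [KS] is defined in a derived category of sheaves without topologies. The main step (§§2–3) is to show that it is computed by integrating smooth kernels, to all orders in $\hbar$.

Several ideas come from elsewhere. A $D$-module like that of §2 appears in the work of Etingof–Schedler [ES] on Poisson traces. The use of nuclear operators follows Ruelle [Ru], and the use of Borel's rationality criterion follows Dwork [Dw]. Section 6 adapts the isolating blocks of Conley and Easton [Ea], and $H^*(S)$ is modelled on the local cohomology in [GM].

## 2. Hochschild homology as a de Rham complex

We use the following results of [KS]. They are also reviewed in [Pe, §3].

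**(K1)** [KS, Prop. 4.2.1, Lemma 4.3.2] Composition is induced by a morphism on $Y\times X\times Y'$,
$$\mathcal H_{Y\times X^a}\otimes^L\mathcal H_{X\times Y'}\to p^{-1}\mathcal H_{Y\times Y'}[2d],\tag{2}$$
followed by integration along the projection $p$ to $Y\times Y'$. It is defined on classes whose supports $\Lambda_1,\Lambda_2$ have $\Lambda_1\times_X\Lambda_2$ proper over $Y\times Y'$. The class $\mathrm{hh}(\mathcal C_X)$ is a unit. Since (2) is a morphism of sheaves, composition is compatible with excision and with enlarging supports.

**(K2)** [KS, Thms. 3.2.1, 4.3.5] Under the same properness condition, the convolution of coherent kernels is coherent, and $\mathrm{hh}(K_1\circ K_2)=\mathrm{hh}(K_1)\circ\mathrm{hh}(K_2)$. On a point, $\mathrm{hh}$ is the Euler characteristic.

**(K3)** [KS, §2.5] The algebroid $\mathcal A^e_X$ acts on $\mathcal C_X$ through an algebroid of differential operators, which is equivalent to $\mathcal D_X:=D_X[[\hbar]]$. The equivalence is given by the bimodule of differential operators $\mathcal O_X[[\hbar]]\to\mathcal C_X$. It identifies $\mathcal C_X$ with the left module $\mathcal O_X[[\hbar]]$, and the dualizing complex $\omega_{X^a}$ with the right module $\Omega^d_X[[\hbar]][d]$. The bimodule $\omega_X$ is invertible, and $\omega_X^{-1}$ is the $\mathcal A^e_X$-dual of $\mathcal C_{X^a}$.

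We use the Koszul sign rule. Orientations are normalized so that integration over a product is iterated integration.

Define
$$P_X=\mathcal C_{X^a}\otimes^L_{\mathcal A^e_X}\mathcal D_X .$$
Locally $\mathcal C_{X^a}$ has a finite free resolution, lifting the Koszul resolution of the diagonal. So $P_X$ is a perfect complex of right $\mathcal D_X$-modules. Let $P_X^*$ be its dual, a perfect complex of left modules.

Consider a product $Y=\prod Y_j$ in which each factor is marked as *type I* or *type II*. Put $P_j=P_{Y_j}$ for type I, and $P_j=P^*_{Y_j^a}$ for type II.

Let $\mathcal N_Y$ be the sheaf of formal series in $\hbar$ of holomorphic forms that have degree zero in the type I variables and top degree in the type II variables. We shift it by the total dimension of the type II factors. It is a left $\mathcal D_{Y_j}$-module for type I and a right module for type II.

Mark $X^a$ as type II and $X$ as type I. The right $\mathcal D_X$-module $\mathcal N_{Y\times X^a}$ has the Spencer resolution
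$$\widetilde{\mathcal N}_{Y\times X^a}=\Omega_X^\bullet\otimes_{\mathcal O_X}\mathcal N_{Y\times X}\otimes_{\mathcal O_X}D_X\,[2d].$$
Here the tensor products are formed at $\hbar=0$ and then extended to formal series. The formula
$$(\alpha\otimes\theta)\otimes\beta\longmapsto\alpha\cdot\theta(\beta)\qquad(\theta\in D_X)\tag{3}$$
defines a chain map to the relative de Rham complex. By the Poincaré lemma it gives a morphism
$$\kappa:\mathcal N_{Y\times X^a}\otimes^L_{\mathcal D_X}\mathcal N_{X\times Y'}\to\Omega_X^\bullet\otimes_{\mathcal O_X}\mathcal N_{Y\times X\times Y'}[2d]\simeq p^{-1}\mathcal N_{Y\times Y'}[2d].$$

**Lemma 2.1.** For every marking there is an isomorphism
$$\mathcal H_Y\simeq(\boxtimes_jP_j)\otimes^L\mathcal N_Y,\tag{4}$$
where the tensor product is over $\mathcal D_{Y_j}$ in each variable. It is compatible with permuting factors and with grouping factors of the same type. Under (4), the morphism (2) is induced by the evaluation $P_X^*\otimes P_X\to\mathcal D_X$ followed by $\kappa$.

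*Proof.* By (K3), for a single factor $W$,
$$\mathcal H_W\simeq R\mathcal Hom(\omega_W^{-1},\mathcal C_W)\simeq R\mathcal Hom(\mathcal C_W,\omega_W).$$
The second isomorphism is given by tensoring with $\omega_W$, as in [KS, §4.2]. Use the first form for type I factors and the second for type II factors. This gives
$$\mathcal H_Y\simeq R\mathcal Hom_{\mathcal A_Y^e}(\mathcal S_Y,\mathcal N_Y),$$
where $\mathcal S_Y$ is the external product of the corresponding modules $\omega^{-1}$ and $\mathcal C$.

For a left $\mathcal D_W$-module $M$ and a right $\mathcal D_W$-module $M'$, extension of scalars gives
$$R\mathcal Hom_{\mathcal A^e_W}(\omega_W^{-1},M)\simeq P_W\otimes^L_{\mathcal D_W}M,\qquad R\mathcal Hom_{(\mathcal A^e_W)^{op}}(\mathcal C_{W^a},M')\simeq M'\otimes^L_{\mathcal D_W}P_W^*.\tag{5}$$
The module $\mathcal S_Y$ is obtained from the ordinary external product by extension of scalars. We may therefore apply (5) one variable at a time. This proves (4) and its compatibilities.

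We now recall the construction of (2) from [KS, §4.2]. One tensors two morphisms over $\mathcal A^e_X$. One precomposes with the unit
$$R_X\to R\mathcal Hom(\mathcal C_{X^a},\mathcal C_{X^a})\simeq\mathcal C_{X^a}\otimes^L_{\mathcal A^e_X}\omega_X^{-1},$$
and postcomposes with a morphism
$$\kappa':\mathcal N_{Y\times X^a}\otimes^L_{\mathcal A^e_X}\mathcal N_{X\times Y'}\to p^{-1}\mathcal N_{Y\times Y'}[2d].$$
In [KS], $Y$ has type I and $Y'$ has type II. All three operations take place in the variable $X$, so they commute with tensoring by an invertible bimodule in the other variables. The description therefore holds for every marking of $Y$ and $Y'$.

Under (5), precomposition with the unit is evaluation. It remains to show that $\kappa'$ is the natural map $\otimes^L_{\mathcal A^e_X}\to\otimes^L_{\mathcal D_X}$ followed by $\kappa$.

Put $\mathcal G=\mathcal N_{Y\times X^a\times X\times Y'}$. By definition, $\kappa'$ passes through the completed tensor product $G$. This is the derived tensor product of $\mathcal G$ with the diagonal bimodule $\mathcal A^e_X$ in the two middle variables. On $G$, the morphism $\kappa'$ is
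$$G\xleftarrow{\ \sim\ }\mathcal N_{Y\times Y'\times X^a}\otimes^L_{\mathcal A^e_X}\mathcal N_X\to\mathcal N_{Y\times Y'\times X^a}\otimes^L_{\mathcal D_X}\mathcal N_X\simeq p^{-1}\mathcal N_{Y\times Y'}[2d].\tag{6}$$

Let $\mathfrak D$ be the ring of formal series of differential operators in the two middle variables of $\mathcal G$. Extension of scalars gives
$$g:G\to\mathcal D_X\otimes^L_{\mathfrak D}\mathcal G .$$
Compute the target with the bimodule Spencer resolution $(D_X\otimes_{\mathcal O}\bigwedge^\bullet\Theta_X\otimes_{\mathcal O}D_X)[[\hbar]]$ of $\mathcal D_X$, where $\Theta_X$ is the tangent sheaf. The result is the relative de Rham complex of the restriction of $\mathcal G$ to the middle diagonal. This is the target of $\kappa$.

Tensoring the bimodule resolution on one side with $\mathcal N_{Y\times X^a}$ gives, after completion, $\widetilde{\mathcal N}_{Y\times X^a}$. Hence on an ordinary tensor product $g$ is given by (3). This holds however the variables $Y,Y'$ are distributed between the two tensor factors. Placing both in the first factor shows that $g$ is (6). Placing one in each factor gives the required description of $\kappa'$. ∎

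## 3. Smooth models

Let $\mathcal D^\infty_X$ be the sheaf of formal series in $\hbar$ of smooth differential operators. Let $\mathcal B_X$ be the complex of such series of operators from functions to $(0,\bullet)$-forms, with differential $\bar\partial\circ(-)$. It is a complex of $(\mathcal D_X,\mathcal D_X^\infty)$-bimodules, locally free of finite rank on the right. Hence
$$P_X^\infty=P_X\otimes^L_{\mathcal D_X}\mathcal B_X$$
is perfect over $\mathcal D_X^\infty$, with dual $\mathcal B_X^*\otimes^L_{\mathcal D_X}P_X^*$.

**Lemma 3.1.** On any relatively compact open set $U\subset X$, there is a bounded complex $F_X$ of free $\mathcal D^\infty_U$-modules of finite rank, with morphisms
$$P^\infty_X|_U\xrightarrow{\ \iota\ }F_X\xrightarrow{\ r\ }P_X^\infty|_U,\qquad r\iota=1,$$
in the derived category.

*Proof.* Every $\mathcal D^\infty_X$-module is a module over smooth functions. So it is acyclic and generated by its global sections.

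Suppose we have, near $\overline U$, a chain map $r:F\to P^\infty_X$ with $F$ bounded and free of finite rank. We start from $F=0$. The cone $C$ is perfect, so its top cohomology sheaf is locally finitely generated. Finitely many global cocycles therefore generate this sheaf near $\overline U$. Adjoining free generators to $F$ for these cocycles lowers the top cohomological degree of $C$.

Choose $a$ such that, near $\overline U$, the complex $P^\infty_X$ is locally represented by finite free complexes in degrees $\ge a$. After finitely many steps, $C$ has cohomology only in degrees $<a-2d$. Then $R\mathcal Hom(P^\infty_X,C)$ lies in degrees $<-2d$. Since $U$ has cohomological dimension at most $2d$, we get $\operatorname{Hom}(P^\infty_X|_U,C|_U)=0$. So the identity lifts through $r$. ∎

For the rest of this section, we replace each manifold by a relatively compact open subset. We fix such complexes for it and for its opposite. On a product we use the external product of the chosen complexes.

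For a marked product $Y$, let $\mathcal N^\infty_Y$ be the sheaf of formal series of smooth forms that have degree zero in the type I variables and top real degree in the type II variables. We place it in degree $0$. Put $F_j=F_{Y_j}$ for type I and $F_j=F^*_{Y_j^a}$ for type II, and set
$$\mathcal M_Y=(\boxtimes_jF_j)\otimes\mathcal N_Y^\infty ,$$
the tensor product being over $\mathcal D^\infty_{Y_j}$ in each variable.

This is a bounded complex of formal series of smooth vector-valued functions, whose differential is a formal series of differential operators. If $X$ has type I and $X^a$ has type II, then $\mathcal M_{X^a}$ is the formal adjoint complex of $\mathcal M_X$. Their sections pair pointwise to top forms on $X$.

**Proposition 3.2.** There are morphisms $\mathcal H_Y\xrightarrow{\iota}\mathcal M_Y\xrightarrow{r}\mathcal H_Y$ with $r\iota=1$ and the following property.

Let $e_1$ and $e_2$ be global cocycles of $\mathcal M_{Y\times X^a}$ and $\mathcal M_{X\times Y'}$, supported in closed sets $\Lambda_1,\Lambda_2$ as in (K1). Suppose $[e_1]=\iota(\gamma_1)$. Then, in cohomology with supports in $\Lambda_1\circ\Lambda_2$:

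1. if $[e_2]=\iota(\gamma_2)$, then $\big[\int_Xe_1e_2\big]=\iota(\gamma_1\circ\gamma_2)$;
2. if $Y'$ is a point, then $\big[\int_Xe_1e_2\big]=\iota(\gamma_1\circ r[e_2])$.

*Proof.* **Step 1: the maps.** Tensor $\mathcal N_Y^\infty$ with $\mathcal B$ in each type I variable and with $\mathcal B^*$ in each type II variable. The result is the Dolbeault resolution of $\mathcal N_Y$. Indeed, the dual of the $(0,q)$-forms, tensored with top forms, is the bundle of $(d,d-q)$-forms. The resolution stays exact on formal series because it is exact on polydiscs. So (4) becomes
$$\mathcal H_Y\simeq(\boxtimes_jP_j^\infty)\otimes^L\mathcal N^\infty_Y .$$
Define $(\iota,r)$ using the maps $(\iota,r)$ of Lemma 3.1 in type I variables, and their transposes $(r^*,\iota^*)$ in type II variables.

**Step 2: the pairing.** Define the smooth Spencer resolution $\widetilde{\mathcal N}^\infty$ and the pairing $\kappa^\infty$ as in §2, using smooth forms, smooth differential operators and formula (3). In the variable $X$, consider the map
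$$\widetilde{\mathcal N}\to\widetilde{\mathcal N}^\infty\otimes\mathcal B_X^*=\mathcal Hom_{\mathcal D_X^\infty}(\mathcal B_X,\widetilde{\mathcal N}^\infty),\qquad\alpha\otimes\theta\mapsto\big(b\mapsto\alpha\wedge(\theta\circ b)\big).$$
It is $\mathcal D_X$-linear. It is a chain map, because the de Rham differential is $\partial+\bar\partial$ and $\alpha,\theta$ are holomorphic. It lifts the Dolbeault inclusion.

A holomorphic function $\beta$ goes to $1\otimes\beta\in\mathcal B_X\otimes\mathcal N^\infty$. The two images pair to $\alpha\cdot\theta(\beta)$. In the variables $Y,Y'$ we simply use the Dolbeault inclusions. Thus $\kappa$ and $\kappa^\infty$ are compatible at chain level. By Lemma 2.1, composition is evaluation on $P^\infty_X$ followed by $\kappa^\infty$.

**Step 3: passing to $F_X$.** Evaluation on $F_X$ followed by $\kappa^\infty$ defines a pairing
$$\mathcal M_{Y\times X^a}\otimes\mathcal M_{X\times Y'}\to p^{-1}\mathcal M_{Y\times Y'}[2d].$$
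This construction is natural in the complexes attached to $Y$ and $Y'$, and
$$\mathrm{ev}_F\circ(r^*\otimes1)=\mathrm{ev}_P\circ(1\otimes r).$$
Together with $r\iota=1$, this shows that the pairing of $[e_1]$ and $[e_2]$ is the right side of 1 or 2, respectively.

**Step 4: integration.** Filter the augmented smooth Spencer complex at $\hbar=0$ by the order of operators. Its graded pieces are exact Koszul complexes of smooth vector bundles, so they are contractible. Split the filtration and lift the contractions to a map $h$. The anticommutator of $h$ with the differential is the identity plus a map lowering the filtration, so it is invertible. The complex is therefore contractible as a complex of sheaves, and it stays so on formal series.

It follows that $e_1$ lifts to a cocycle $\tilde e_1$ of the Spencer resolution of $\mathcal M_{Y\times X^a}$, still supported in $\Lambda_1$. Pairing $\tilde e_1$ with $e_2$ by (3) gives a relative de Rham cocycle whose support is proper over $Y\times Y'$. Integration along $X$ sees only its top-degree terms. For those, integration by parts gives
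$$\int_X\alpha\,\theta(\beta)=\int_X(\alpha\cdot\theta)\,\beta .$$
Since $\alpha\otimes\theta\mapsto\alpha\cdot\theta$ is the augmentation, the result is $\int_Xe_1e_2$. ∎

We need two elementary facts about supports.

**(S1)** If $Z$ is a closed neighbourhood of a closed set $\Lambda\subset Y$, there is a natural map
$$H^*_\Lambda(Y;\mathcal M_Y)\to H^*\big(\Gamma_Z(Y;\mathcal M_Y)\big).$$
Indeed, the closed subsets of $Y$ contained in $\operatorname{int}Z$ form a paracompactifying family, and the terms of $\mathcal M_Y$ are fine. In particular, a class has cocycle representatives in any neighbourhood of its support.

**(S2)** Two closed sets with compact intersection have closed neighbourhoods with compact intersection. To see this, take a compact neighbourhood $Q$ of the intersection. Separate the parts of the two sets outside $\operatorname{int}Q$ by disjoint closed neighbourhoods, and add $Q$ to both.

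Mark $X\times X^a$ as (I, II). A degree zero cocycle $k$ of $\mathcal M_{X\times X^a}$ is then a family of smooth matrix kernels $k^j(x,y)$, one for each term $\mathcal M_X^j$. They are top forms in $y$ and intertwine the differentials.

Let $\psi$ be the family of closed subsets of $X\times X$ that meet $\Delta$ in a compact set. It is paracompactifying by (S2). For $k$ with support in $\psi$, put
$$\tau(k)=\sum_j(-1)^j\int_X\operatorname{tr}k^j(x,x)\in R .$$
By integration by parts, $\tau$ vanishes on coboundaries. So it is defined on $H^0_\psi(X\times X;\mathcal M_{X\times X^a})$.

**Proposition 3.3.** If $\lambda$ has support in $\psi$, then $L(\lambda)=\tau(\iota\lambda)$.

*Proof.* Mark both factors of $X\times X^a$ as type I. Represent the image of $\lambda$ in this model by a cocycle $\ell(x,y)$ with support in $\psi$.

Mark both factors of $X^a\times X$ as type II, and represent the image of $\mathrm{hh}(\mathcal C_{X^a})$ by a cocycle $e(x',y')$. By (S1) and (S2), we may assume that $\operatorname{supp}e$ is proper over both factors and meets $\operatorname{supp}\ell$ in a compact set.

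Proposition 3.2, with middle manifold $X\times X^a$, gives
$$L(\lambda)=\int_x\int_ye(x,y)\,\ell(x,y).$$
Now contract only the second variable:
$$k'(x',x)=\int_ye(x',y)\,\ell(x,y).$$
This cocycle has support in $\psi$. It has type II in $x'$ and type I in $x$. Let $\sigma$ exchange the factors. By Proposition 3.2 with middle manifold $X^a$, and by the unit property (K1), $k'$ represents the image of
$$\mathrm{hh}(\mathcal C_{X^a})\underset{X^a}\circ\sigma\lambda=\sigma\lambda .$$
Hence $\sigma k'$ represents $\iota\lambda$ for the marking (I, II).

By Fubini's theorem, $L(\lambda)$ is the integral of the contraction of $k'(x,x)$. Exchanging a vector of degree $j$ with a covector of degree $-j$ introduces the sign $(-1)^j$. So this integral is $\tau(\sigma k')$. ∎

## 4. Proof of Theorem A

### An algebraic lemma

Fix $\mu\ne0$. For an $R[z]$-module $M$, let $M_\mu$ be its $\Sigma_\mu$-torsion. Call $M$ *regular* if every $f\in\Sigma_\mu$ acts bijectively. Call $M$ *Riesz* if $M_\mu$ is finitely generated over $R$ and $M/M_\mu$ is regular.

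If $M$ is Riesz and $f\in\Sigma_\mu$ kills $M_\mu$, then $M=M_\mu\oplus fM$. This decomposition into a torsion part and a regular part is functorial.

**Lemma 4.1.** Suppose $g:M\to M'$ has regular kernel and cokernel. Then $M$ is Riesz if and only if $M'$ is, and $g$ induces $M_\mu\cong M'_\mu$. This applies in particular if there is a map $g':M'\to M$ with $g'g=z$ and $gg'=z$.

*Proof.* The functor $M\mapsto[M\to\Sigma_\mu^{-1}M]$ is exact, and it takes regular modules to acyclic complexes. So $g$ induces a quasi-isomorphism of these complexes. Their $H^0$ is the torsion part. A module is Riesz exactly when $H^0$ is finitely generated and $H^1=0$.

In the last case of the lemma, $z$ kills the kernel and the cokernel. They are regular because $f(0)\in R^\times$ for all $f\in\Sigma_\mu$. ∎

### The operator $T$ and part (b)

Choose a relatively compact open set $U\supset A\cap B$, and models on $U$. By (S2), choose closed neighbourhoods $Z$ of $A\cap U$ and $B_1$ of $B\cap U$ in $U$ such that $Q=Z\cap B_1$ is compact. Choose a closed neighbourhood $A_1\subset\operatorname{int}Z$ of $A\cap U$.

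Represent $\iota(\lambda|_{U\times U})$ by a cocycle $k$ supported in $A_1\times B_1$. Put
$$E=\Gamma_Z(U;\mathcal M_U),\qquad (Te)(x)=\int_Uk(x,y)e(y).$$
The integrand vanishes unless $y\in Q$. So $T$ is a well-defined chain endomorphism of $E$.

Let $u:H^*\to H^*(E)$ be restriction to $U$, followed by $\iota$ and the map (S1). Define
$$v:H^*(E)\to H^*,\qquad v[e]=\lambda|_{X\times U}\circ r[e].$$
This is defined because $B\cap Z$ is compact. We have $vu=\Phi$, by $r\iota=1$ and excision. We have $uv=H^*(T)$ by Proposition 3.2(2).

Let $\mathcal L^j=L^2(Q)^{\operatorname{rank}F^j}$. On $E^j$, the operator $T$ factors as
$$E^j\xrightarrow{\text{ restriction }}\mathcal L^j[[\hbar]]\xrightarrow{\ \int_Qk\,\cdot\ }E^j .\tag{7}$$
Let $T_j$ be the composite in the other order, acting on $\mathcal L^j[[\hbar]]$.

Each $\hbar$-coefficient of $T_j$ is the compression to $Q$ of an operator with a smooth compactly supported kernel. So it is of trace class, and its trace is the integral of its kernel over the diagonal of $Q$. The operator supertrace is
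$$\operatorname{Str}(T^n)=\sum_j(-1)^j\operatorname{tr}(T_j^n).$$
Since $A_1\cap B_1\subset Q$, this equals $\tau(k^{(n)})$, where $k^{(n)}$ is the $n$-fold composite kernel. By Proposition 3.2(1), $k^{(n)}$ represents $\iota(\lambda^n|_{U\times U})$. Proposition 3.3 and excision give
$$\operatorname{Str}(T^n)=L(\lambda^n).\tag{8}$$

Suppose now that $A=B=X$ is compact, so that $U=Z=X$. By the Künneth isomorphism [Pe, §3.1], $k$ is cohomologous to a finite sum of external products. Replacing $k$ by this sum changes neither $\tau(k)$ nor $H^*(T)$, and it makes $T$ of finite rank. The Hopf trace formula then identifies $\operatorname{Str}T$ with the supertrace of $H^*(T)=uv$. This equals the supertrace of $vu=\Phi$. Part (b) is proved.

### Part (a)

Write $T_{j,0}$ for $T_j$ modulo $\hbar$. It is a compact operator. Off its spectrum, the Neumann series in $\hbar$ defines $(z-T_j)^{-1}$. Its coefficients are bounded operators depending holomorphically on $z$.

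Integrate over a small circle around $\mu\neq0$:
$$\pi_\mu=\frac1{2\pi\sqrt{-1}}\oint(z-T_j)^{-1}dz .$$
This is an idempotent commuting with $T_j$. Modulo $\hbar$ it is the finite rank Riesz projector $\pi_{\mu,0}$ of $T_{j,0}$.

The operator $\pi_\mu\pi_{\mu,0}+(1-\pi_\mu)(1-\pi_{\mu,0})$ is the identity modulo $\hbar$, and it conjugates $\pi_{\mu,0}$ to $\pi_\mu$. This has two consequences.

- The image of $\pi_\mu$ is a free $R$-module whose rank is the algebraic multiplicity of $\mu$ for $T_{j,0}$. By the Cayley–Hamilton theorem, it is killed by an element of $\Sigma_\mu$.
- The kernel of $\pi_\mu$ is isomorphic to $(\ker\pi_{\mu,0})[[\hbar]]$. For $f\in\Sigma_\mu$, the operator $f(T_j)$ is invertible there, because it is invertible modulo $\hbar$.

So $\mathcal L^j[[\hbar]]$ is Riesz. By (7) and Lemma 4.1, $E^j$ is Riesz and $E^j_\mu\cong\operatorname{im}\pi_\mu$.

By functoriality, $E$ is the direct sum of the finite free complex $E_\mu$ and a complex of regular modules. Hence $H^i(E)$ is Riesz, with torsion part $H^i(E_\mu)$. Lemma 4.1, applied to $u$ and $v$, shows that $H^i$ is Riesz and that
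$$H^i_\mu\cong H^i(E_\mu).$$
The complex $E$ is bounded, and each $T_{j,0}$ has only finitely many eigenvalues with $|\mu|\ge\varepsilon$. This proves (a). The Hopf trace formula also gives
$$m(\mu)=\sum_j(-1)^j\operatorname{rank}E^j_\mu,\qquad s_\mu(n)=\sum_j(-1)^j\operatorname{tr}(T^n\mid E^j_\mu).\tag{9}$$

### Part (c)

Choose $0<\varepsilon'<\varepsilon$ such that no $T_{j,0}$ has an eigenvalue with $\varepsilon'\le|\mu|<\varepsilon$. Holomorphic functional calculus, applied modulo each power of $\hbar$, gives
$$T_j^n\Big(1-\sum_{|\mu|\ge\varepsilon}\pi_\mu\Big)=T_j\cdot\frac1{2\pi\sqrt{-1}}\oint_{|z|=\varepsilon'}z^{n-1}(z-T_j)^{-1}dz .$$
The coefficients of $T_j$ are of trace class. So each $\hbar$-coefficient of the right side has trace norm $O(\varepsilon'^{\,n})$. Together with (8) and (9), this gives the expansion in (c).

Finally, the eigenvalues of the trace class operator $T_{j,0}$ are absolutely summable. By Lidskii's theorem [Si, Ch. 3], $\operatorname{tr}T_{j,0}^n$ is the sum of their $n$-th powers, counted with algebraic multiplicity. Reducing (8) modulo $\hbar$ and using (9) gives the last assertion. ∎

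## 5. Proof of Theorem B

By (K2), $\lambda^n=\mathrm{hh}(K^{\circ n})$ and $L(\lambda^n)=\chi(K^{\circ n})\in\mathbb Z$.

**(a)** On $E^j_\mu$, write $T=\mu(1+J)$. The matrix $J$ is nilpotent modulo every power of $\hbar$. By (9) and the binomial theorem,
$$s_\mu(n)=\mu^n\Big(m(\mu)+\sum_{l\ge1}p_{\mu,l}(n)\hbar^l\Big)$$
for some polynomials $p_{\mu,l}$.

Fix $\mu$ and $l\ge1$, and take $0<\varepsilon<|\mu|$. The coefficient of $\hbar^l$ in $L(\lambda^n)$ is zero, so Theorem A(c) gives
$$\sum_{|\nu|\ge\varepsilon}p_{\nu,l}(n)\nu^n=O(\varepsilon^n).$$
The generating series of the left side is therefore holomorphic for $|t|<1/\varepsilon$. It is a rational function, and it has a pole at $1/\mu$ unless $p_{\mu,l}=0$. Hence $p_{\mu,l}=0$.

**(b)** Since $L(\lambda^n)$ is an integer, Theorem A(c) gives $\chi(K^{\circ n})=\sum_\mu m(\mu)\mu^n$. Thus, for small $t$,
$$\sum_{n\ge1}\chi(K^{\circ n})t^n=\sum_{\mu\ne0}\frac{m(\mu)\,\mu t}{1-\mu t}.\tag{10}$$
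Since $\sum|m(\mu)\mu|<\infty$, the right side is meromorphic on $\mathbb C$. Its poles are exactly the points $1/\mu$ with $m(\mu)\ne0$.

Borel's theorem [Bo] says that a power series with integer coefficients that extends meromorphically to a disc of radius greater than $1$ is rational. So there are only finitely many poles.

Fatou's lemma [Fa] says that a rational series with integer coefficients has a denominator in $1+t\mathbb Z[t]$. So the corresponding $\mu$ are algebraic integers. Galois invariance of $m$ follows from uniqueness of the partial fraction expansion (10).

**(c)** By (a) and (b), $\sum_\mu s_\mu(n)$ is the finite sum $\sum_\mu m(\mu)\mu^n=\chi(K^{\circ n})$. The exponential series equals $\prod_\mu(1-\mu t)^{-m(\mu)}$, which has the stated form by (b). ∎

## 6. Proof of Theorem C

### Neighbourhoods satisfying $(*)$

Fix a metric on $X$ and put $\Lambda_N=\Lambda\cap(N\times N)$. Consider the equation
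$$a(x)=\min\Big\{1,\ \inf_{(x',y)\in\Lambda_N}\big(\operatorname{dist}(x,x')+\tfrac12a(y)\big)\Big\}$$
for functions $a:X\to[0,1]$. The right side is a contraction for the supremum norm, so there is a unique solution. It is $1$-Lipschitz and satisfies $a(x)\le\frac12a(y)$ for $(x,y)\in\Lambda_N$.

This inequality shows that $a$ vanishes on $N^+$. Conversely, suppose $a(x)=0$. By compactness the infimum is attained, so there is $(x,y)\in\Lambda_N$ with $a(y)=0$. Iterating gives $x\in N^+$.

The same construction for the transposed relation gives a function $b$. Thus $a$ and $b$ are continuous, and
$$a^{-1}(0)=N^+,\qquad b^{-1}(0)=N^-,\qquad a(x)\le\tfrac12a(y),\quad b(y)\le\tfrac12b(x)\ \text{ on }\Lambda_N.\tag{11}$$

For small $\varepsilon$, the sets
$$U_\varepsilon=\{x\in N:a(x)<\varepsilon,\ b(x)<\varepsilon\}$$
lie in $\operatorname{int}N$ and form a basis of open neighbourhoods of $S$. Put $U=U_\varepsilon$ and
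$$A=U\cap\{a\le\varepsilon/2\},\qquad B=U\cap\{b\le\varepsilon/2\}.$$
Then $A\cap B$ is closed in $N$, hence compact. By (11), $\Lambda\cap(U\times U)\subset A\times B$. So $(*)$ holds on $U$.

### The action on $H^*(S)$

By (11), an infinite forward chain in $N$ that starts in $U_\varepsilon$ stays in $U_\varepsilon$. If $N'$ also isolates $S$ and $U_\varepsilon\subset N'$, it follows that $N^+\cap U_\varepsilon\subset N'^+$. By symmetry, the germ of $N^+$ along $S$ is independent of $N$. Hence so is $H^*(S)$.

Put $G^i_\varepsilon=HH^i_{N^+\cap U_\varepsilon}(U_\varepsilon)$. The set $\Lambda\cap(U_\varepsilon\times N^+)$ is proper over $U_\varepsilon$, because $N^+$ is compact. By (11), it lies in $N^+\times U_{\varepsilon/2}$. Composition with $\lambda$ therefore gives a map $G^i_{\varepsilon/2}\to G^i_\varepsilon$.

Its composites with the restriction $G^i_\varepsilon\to G^i_{\varepsilon/2}$ are the actions of $\Phi_\lambda$ on these two groups. These actions commute with restriction, so they define the action on $H^i(S)=\varinjlim G^i_\varepsilon$. Torsion commutes with filtered colimits, so Lemma 4.1 gives
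$$(G^i_\varepsilon)_\mu\cong H^i(S)_\mu .\tag{12}$$

### Comparison with $HH_A^*(U)$

For $n\ge1$, put $A_n=U\cap\{a\le2^{-n}\varepsilon\}$ and $M_n^i=HH^i_{A_n}(U)$. Then $A_1=A$ and $\bigcap_nA_n=N^+\cap U$.

By (11), composition with $\lambda$ maps $M^i_n$ to $M^i_{n+1}$. So Lemma 4.1 applies to the natural maps $M^i_{n+1}\to M^i_n$. The module $M^i_1$ is Riesz by §4. Hence the tower $(M^i_n)_n$ is the direct sum of the constant tower $HH^i_A(U)_\mu$ and a tower of regular modules.

The constant sheaf on $\bigcap A_n$ is the colimit of the constant sheaves on the $A_n$. This gives the Milnor sequence
$$0\to{\varprojlim}^1M_n^{i-1}\to G^i_\varepsilon\to\varprojlim M_n^i\to0 .$$

This sequence is equivariant. Indeed, let $p_1,p_2$ be the projections of $\Lambda\cap(U\times A)$ to $U$, so that $p_1$ is proper. Let $\mathcal F$ be the complex of sheaves $R\Gamma_A\mathcal H_U$. All the actions are induced by the single morphism $Rp_{1*}p_2^{-1}\mathcal F\to\mathcal F$ defined by $\lambda$, together with the inclusions $p_2^{-1}A_n\subset p_1^{-1}A_n$. The Milnor sequence is natural for these operations.

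Both $\varprojlim$ and ${\varprojlim}^1$ of a tower of regular modules are regular, and ${\varprojlim}^1$ of a constant tower vanishes. So the left term is regular, and the right term has torsion part $HH^i_A(U)_\mu$. Lemma 4.1 and (12) give
$$H^i(S)_\mu\cong(G^i_\varepsilon)_\mu\cong HH^i_A(U)_\mu .$$

Finally, let $K$ be a coherent kernel supported in $\Lambda$. A point $x\in N$ with $(x,x)\in\Lambda$ lies in $S$. So $\mathcal C_{X^a}\otimes^L_{\mathcal A_X^e}K$, restricted to $U$, is supported in $S$, and
$$\chi(K|_{U\times U})=\chi\big(R\Gamma(S;\mathcal C_{X^a}\otimes^L_{\mathcal A_X^e}K)\big).$$
Theorem B, applied on $U$, gives the stated formula. ∎
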